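\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introGrothendieck}{Theorem~\ref{thm:Grothendieck}}
\newtheorem*{introYoneda}{Theorem~\ref{thm:Yoneda}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\BBB}{\widehat{\mathcal B}}
\newcommand{\XX}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\iC}{\mathsf C}
\newcommand{\iD}{\mathsf D}
\newcommand{\Univ}{\mathsf{\Omega}}
\newcommand{\ILFib}{\mathsf{LFib}}
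\newcommand{\op}{\mathrm{op}}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of Yoneda's lemma for internal higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Martini's Grothendieck construction and Yoneda lemma for categories internal to an $\infty$-topos. Yoneda's lemma, functorial in both variables, is obtained by applying one elementary property of the twisted arrow construction twice.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

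\subsection*{Motivation}
A sheaf of $\infty$-categories on an $\infty$-topos $\BB$, such as the sheaf of quasi-coherent complexes in algebraic geometry, can be treated as a single category inside $\BB$. Martini~\cite{martini} calls these objects \emph{$\BB$-categories}, and proves the two theorems on which their theory rests: the Grothendieck construction for left fibrations and Yoneda's lemma.

The main difficulty in Yoneda's lemma is functoriality. One has to identify $\map(h(c),F)$ with $F(c)$ coherently in $c$, in $F$ and in the object of $\BB$ over which they are defined. In~\cite[\S\S~4.2--4.7]{martini} this takes a comparison of two slice constructions, an adjunction between comma and cocomma objects, a theory of smooth and proper maps, fibrewise criteria for covariant equivalences, and a series of base change lemmas. The purpose of this note is to give a proof that needs none of these.

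\subsection*{Main results}
Let $\Univ$ be the large $\BB$-category given by the sheaf $A\mapsto\BB_{/A}$, and write $[-,-]$ for internal functor categories. For a $\BB$-category $\iC$, let $\ILFib_{\iC}$ be the presheaf on $\BB$ whose value at $A$ is the $\infty$-category of left fibrations over $\iC\times A$. We prove Theorems~4.5.1 and~4.7.8 of~\cite{martini}, without using any result of that paper.

\begin{introGrothendieck}
The presheaf $\ILFib_{\iC}$ is a large $\BB$-category, and $[\iC,\Univ]\simeq\ILFib_{\iC}$ naturally in $\iC$.
\end{introGrothendieck}

The twisted arrow fibration $\Tw(\iC)\to\iC^{\op}\times\iC$ thus corresponds to a functor $\map_{\iC}\colon\iC^{\op}\times\iC\to\Univ$. Let $h\colon\iC\to\iD=[\iC^{\op},\Univ]$ be its transpose.

\begin{introYoneda}
The functor $\map_{\iD}(h(-),-)\colon\iC^{\op}\times\iD\to\Univ$ is equivalent to the evaluation functor.
\end{introYoneda}

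Two things make the proofs short. The first is Proposition~\ref{prop:twisted}: for \emph{every} map $u\colon X\to Y$ of simplicial objects, the maps
\begin{equation*}
\Tw(X)\to X^{\op}\times_{Y^{\op}}\Tw(Y)\qquad\text{and}\qquad\Tw(X)\to\Tw(Y)\times_YX
\end{equation*}
are initial. They are diagonals of bisimplicial maps whose rows have extra degeneracies, so no fibrewise criterion is needed to see this. Applied to $h$, the proposition produces a natural transformation between the two functors in Yoneda's lemma. Applied to an object $c\colon A\to\iC$, it shows that this transformation is invertible.

The second is that we work throughout with presheaves on $\Delta\times\BB$. We therefore never choose a site, sheafify or change the base topos, and small and large $\BB$-categories are treated together. As a by-product, the fibrational forms of both theorems hold over any $\infty$-category with finite limits (Remark~\ref{rem:finiteLimits}).

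\subsection*{Related work}
The closest work is~\cite{martini}. The idea of proving Yoneda's lemma by comparing two left fibrations under $\Tw(\iC)$ is taken from there, and Martini adapted it from Cisinski~\cite{cisinski}. What is different here is how the comparison map is constructed and shown to be invertible. Our proof of Theorem~\ref{thm:Grothendieck} is a shortened form of Martini's. The first vertex functor on which it relies is classical; see~\cite{stevenson} for its use in straightening and for Joyal's related localisation theorem.

The ingredients of Proposition~\ref{prop:twisted} are also known. Its bisimplicial object is a version of the one in Quillen's proof of Theorem~A~\cite{quillen}. Stevenson~\cite{stevenson} shows that the diagonal of a levelwise cofinal map of bisimplicial sets is cofinal. The relation between extra degeneracies and initial or final objects is studied in~\cite{gkw,km}.

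For $\infty$-groupoids as the base, Yoneda's lemma is proved by simplicial methods by Kazhdan and Varshavsky~\cite{kv} and by Rasekh~\cite{rasekh}, and we use the same levelwise notion of left fibration. For presheaf topoi, Barwick, Dotto, Glasman, Nardin and Shah~\cite[\S~10]{bdgns} deduce the objectwise formula and the full faithfulness of $h$ from the ordinary Yoneda lemma. In simplicial type theory, Riehl and Shulman~\cite{rs} prove a fibrational Yoneda lemma. Gratzer, Weinberger and Buchholtz~\cite{gwb} prove a functorial one in a modal extension of that theory, building on a separate construction of the universe. Cavallo, Riehl and Sattler~\cite{crs} prove directed univalence for simplicial objects in an $\infty$-topos, and Constantin~\cite{constantin} proves a Yoneda lemma for the objects of a locally cartesian closed $\infty$-category. Several of these works avoid ordinary straightening or the ordinary Yoneda lemma. Like~\cite{martini}, we take ordinary $\infty$-category theory for granted, although we apply neither result to the $\infty$-categories of sections of $\iC$.

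\section{Preliminaries}

\subsection{General conventions and notation}
We fix three nested universes, whose members are called small, large and very large. We regard $\Delta$ as the category of all non-empty finite linear orders, with join $\star$, and write $\ord n=\{0<\dots<n\}$. The value of a simplicial object $X$ at $I\in\Delta$ is $X_I$, and $X_n=X_{\ord n}$. The opposite of $X$ is given by $(X^{\op})_I=X_{I^{\op}}$.

The nerve functor from $\infty$-categories to simplicial $\infty$-groupoids is fully faithful and preserves limits, and its image consists of the complete Segal spaces~\cite{rezk,jt}. We suppress it from the notation.

\subsection{Presheaves and sheaves}
For a large $\infty$-category $\KK$, let $\PSh(\KK)$ be the $\infty$-category of presheaves of large $\infty$-groupoids on $\KK$. It is cartesian closed, and we allow large diagrams when speaking of its limits and colimits. A \emph{sheaf} on an $\infty$-topos is a presheaf that takes small colimits to limits. We use the following standard facts.
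\begin{enumerate}
\item[(P1)] Every presheaf is a colimit of representable ones. If $\mathcal D$ has large limits, restriction identifies the $\infty$-category of limit-preserving functors $\PSh(\KK)^{\op}\to\mathcal D$ with $\Fun(\KK^{\op},\mathcal D)$ \cite[\S~5.1.5]{htt}.
\item[(P2)] A simplicial $\infty$-groupoid $S$, and hence a simplicial object $S$ in $\PSh(\KK)$, is naturally the coend $\int^m\Delta^m\times S_m$. This is a small colimit of the objects $\Delta^k\times S_m$, indexed by the arrows $\ord k\to\ord m$ \cite[\S~4]{haugseng}.
\item[(P3)] There is an equivalence $\PSh(\KK)_{/x}\simeq\PSh(\KK_{/x})$, natural in $x\in\KK$ with respect to pullback and restriction. It sends $P\to x$ to the presheaf whose value at $y\to x$ is the corresponding fibre of $P(y)\to\map(y,x)$ \cite[Corollary~9.9]{ghn}.
\item[(P4)] The functor $\PSh(\KK)_{/-}$ takes colimits to limits. For an $\infty$-topos $\BB$, the functor $\BB_{/-}$ is a sheaf \cite[\S~6.1.3]{htt}.
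\item[(P5)] A sheaf of small $\infty$-groupoids on an $\infty$-topos is representable \cite[Proposition~5.5.2.2]{htt}.
\end{enumerate}

\section{\texorpdfstring{$\BB$}{B}-categories}
In this section we place $\BB$-categories among simplicial presheaves, and settle the one question of size that arises in the statement of Yoneda's lemma.

\subsection{Simplicial presheaves}
Fix an $\infty$-topos $\BB$ and put $\XX=\PSh(\BB)$. We have full subcategories $\BB\subset\BBB\subset\XX$, closed under finite limits, where $\BBB$ consists of the sheaves. A subscript $\Delta$ denotes simplicial objects. All constructions take place in
\begin{equation*}
\XX_\Delta=\PSh(\Delta\times\BB),
\end{equation*}
whose exponentials we denote by $[X,Y]$. Objects of $\XX$ are regarded as constant simplicial objects, and simplicial sets as constant presheaves. The representable objects are then the $\Delta^n\times A$ with $A\in\BB$.

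For $X,Y\in\XX_\Delta$ and $A\in\XX$, define simplicial $\infty$-groupoids
\begin{equation*}
\Fun_{\BB}(X,Y)=\map(\Delta^\bullet\times X,Y),\qquad Y(A)=\Fun_{\BB}(A,Y)=\map_{\XX}(A,Y_\bullet).
\end{equation*}
Suppose that $Y(A)$ is an $\infty$-category for all $A\in\BB$. Then $\Fun_{\BB}(\Delta^n\times A,Y)\simeq\Fun(\Delta^n,Y(A))$. As $\Fun_{\BB}(-,Y)$ takes colimits to limits, (P1) shows that $\Fun_{\BB}(X,Y)$ is an $\infty$-category for every $X$.

\begin{definition}
A \emph{$\BB$-category} is an object $\iC\in\BB_\Delta$ such that $\iC(A)$ is an $\infty$-category for all $A\in\BB$. A \emph{large $\BB$-category} is an object of $\BBB_\Delta$ with the same property. They span full subcategories $\Cat(\BB)\subset\Cat(\BBB)\subset\XX_\Delta$.
\end{definition}
These are the complete Segal objects of $\BB$ and $\BBB$, or equivalently the sheaves of small and of large $\infty$-categories on $\BB$.

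\subsection{The universe for groupoids}
By (P4), the formula $\Univ(A)=\BB_{/A}$ for $A\in\BB$ defines a large $\BB$-category.

\begin{definition}
A map $Q\to R$ in $\XX$ is \emph{small} if $A\times_RQ\in\BB$ for every map $A\to R$ with $A\in\BB$. A large $\BB$-category $\iD$ is \emph{locally small} if $\iD_1\to\iD_0\times\iD_0$ is small.
\end{definition}
If $R\in\BB$, then $Q\to R$ is small precisely when $Q\in\BB$. In particular, $\BB$-categories are locally small.

\begin{proposition}\label{prop:size}
For every $\BB$-category $\iC$, the object $[\iC,\Univ]$ is a locally small large $\BB$-category.
\end{proposition}
\begin{proof}
Put $\iD=[\iC,\Univ]$. By (P2), $\iD(A)=\Fun_{\BB}(\iC\times A,\Univ)$ is a small limit of the $\infty$-categories $\Fun(\Delta^k,\BB_{/\iC_m\times A})$, naturally in $A\in\BB$. Each of these is locally small, and each is a sheaf in $A$ because $\iC_m\times-$ preserves small colimits in $\BB$. So $\iD$ is a sheaf of locally small $\infty$-categories. The pullback of $\iD_1\to\iD_0\times\iD_0$ to an object of $\BB$ is therefore a sheaf with small values, and (P5) applies.
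\end{proof}
Since $\Cat(\BBB)\subset\XX_\Delta$ is full and closed under products, it follows that $[\iC,\Univ]$, with its evaluation map, is also the exponential in $\Cat(\BBB)$.

\section{Left fibrations and Yoneda's lemma}
We introduce left fibrations in \S~\ref{sec:left} and prove the key property of twisted arrows in \S~\ref{sec:initial}. The two theorems follow in \S~\ref{sec:Grothendieck} and \S~\ref{sec:Yoneda}.

\subsection{Left fibrations}\label{sec:left}
\begin{definition}\label{def:left}
A map $P\to X$ in $\XX_\Delta$ is a \emph{left fibration} if restriction to the first vertex induces an equivalence $P_n\simeq P_0\times_{X_0}X_n$ for every $n$. It is a \emph{small} left fibration if moreover $P_0\to X_0$ is small. The small left fibrations span a full subcategory $\LFib(X)\subset(\XX_\Delta)_{/X}$.
\end{definition}
Equivalently, left fibrations are the maps that are right orthogonal to $\{0\}\times A\to\Delta^n\times A$ for all $n\geq0$ and $A\in\BB$. Both notions are stable under pullback. If $X\in\BB_\Delta$, a left fibration $P\to X$ is small precisely when $P\in\BB_\Delta$. A map of left fibrations over $X$ is an equivalence as soon as it is one in degree $0$.

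Let $P\to X$ be a left fibration and $A\in\XX$. For $x\colon A\to X$, write $P(x)=\map_{/X}(A,P)$. An edge $a\colon\Delta^1\times A\to X$ from $x$ to $y$ has a \emph{transport map}
\begin{equation*}
a_!\colon P(x)\xleftarrow{\ \simeq\ }\map_{/X}(\Delta^1\times A,P)\longrightarrow P(y).
\end{equation*}
Maps of left fibrations over $X$ commute with transport.

\begin{example}\label{ex:twisted}
For $X\in\XX_\Delta$, define $\Tw(X)_I=X_{I^{\op}\star I}$. Restriction to the two halves of the join gives a map $\Tw(X)\to X^{\op}\times X$. If $X$ satisfies the Segal condition, cutting $\ord n^{\op}\star\ord n$ at both ends of its middle edge gives
\begin{equation*}
\Tw(X)_n\simeq X_{\ord n^{\op}}\times_{X_0}X_1\times_{X_0}X_{\ord n},
\end{equation*}
which says that this map is a left fibration. It is small if $X$ is a locally small large $\BB$-category.
\end{example}

\subsection{Initial maps}\label{sec:initial}
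\begin{definition}
A map $i\colon K\to L$ in $\XX_\Delta$ is \emph{initial} if it is left orthogonal to all left fibrations. That is, $\map_{/X}(L,P)\to\map_{/X}(K,P)$ is an equivalence for every left fibration $P\to X$ and every map $L\to X$.
\end{definition}
It is immediate that initial maps are closed under colimits in $\Fun(\Delta^1,\XX_\Delta)$, and that they satisfy \emph{cancellation}: if $i$ and $ji$ are initial, so is $j$. Our aim is the following result, which involves no Segal condition.

\begin{proposition}\label{prop:twisted}
For every map $u\colon X\to Y$ in $\XX_\Delta$, the induced maps
\begin{equation*}
\Tw(X)\to X^{\op}\times_{Y^{\op}}\Tw(Y)\qquad\text{and}\qquad\Tw(X)\to\Tw(Y)\times_YX
\end{equation*}
are initial.
\end{proposition}

We need two lemmas. Let $\Delta_\bot\subset\Delta$ be the subcategory of maps that preserve the least element. A functor $Z\colon\Delta_\bot^{\op}\to\XX$ determines a simplicial object $Z^+$ by $Z^+_n=Z_{\ord0\star\ord n}$. In classical terms, $Z$ equips $Z^+$ with an augmentation to $Z_0$ and with extra degeneracies.

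\begin{lemma}\label{lem:extra}
If a map $Z\to W$ of functors $\Delta_\bot^{\op}\to\XX$ induces an equivalence $Z_0\simeq W_0$, then $Z^+\to W^+$ is initial.
\end{lemma}
\begin{proof}
The maps $\ord0\star\ord n\to\ord0$ give a map $Z_0\to Z^+$ from the constant simplicial object, naturally in $Z$. By cancellation, it is enough to show that this map is always initial. Its source and target preserve colimits in $Z\in\PSh(\Delta_\bot\times\BB)$, so we may assume that $Z$ is represented by a pair $(\ord k,A)$. Now $\Delta_\bot(\ord0,\ord k)$ is a point, and $\Delta_\bot(\ord0\star\ord n,\ord k)=\Delta(\ord n,\ord k)$. The map is therefore $\{0\}\times A\to\Delta^k\times A$, which is initial by definition.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Initial maps have the following properties.
\begin{enumerate}
\item If $i$ is initial, so is $i\times K$ for every $K\in\XX_\Delta$.
\item Let $T\to T'$ be a map of bisimplicial objects in $\XX$. If each row $T_{m,\bullet}\to T'_{m,\bullet}$ is initial, so is the induced map of diagonals.
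\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show that $\{0\}\times K\to\Delta^k\times K$ is initial. By (P1) we may assume $K=\Delta^n\times A$. Let $Z^k$ be the presheaf of sets on $\Delta_\bot$ represented by $\ord k$. Then the map is obtained by applying $(-)^+$ to
\begin{equation*}
Z^0\times Z^n\times A\to Z^k\times Z^n\times A.
\end{equation*}
At $\ord0$ this is the identity of $A$, so Lemma~\ref{lem:extra} applies. Replacing $K$ by $A\times K$ and transposing, we see that $[K,-]$ preserves left fibrations. Hence its left adjoint preserves initial maps.

(2) Apply (P2) to the simplicial object $m\mapsto T_{m,\bullet}$ of $\XX_\Delta$ and take diagonals. This identifies the diagonal of $T$ with $\int^m\Delta^m\times T_{m,\bullet}$, naturally in $T$. The map of diagonals is thus a colimit of maps $\Delta^k\times T_{m,\bullet}\to\Delta^k\times T'_{m,\bullet}$, which are initial by~(1).
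\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
The first map is the diagonal of the bisimplicial map
\begin{equation*}
X_{\ord m^{\op}\star\ord n}\to X_{\ord m^{\op}}\times_{Y_{\ord m^{\op}}}Y_{\ord m^{\op}\star\ord n}.
\end{equation*}
Fix $m$ and put $I=\ord m^{\op}$. For $J\in\Delta_\bot$, let $I\vee J$ be the linear order obtained by gluing the greatest element of $I$ to the least element of $J$. This defines a functor $\Delta_\bot\to\Delta_{I/}$, so the map
\begin{equation*}
X_{I\vee J}\to X_I\times_{Y_I}Y_{I\vee J}
\end{equation*}
is natural in $J\in\Delta_\bot^{\op}$. It is an equivalence at $J=\ord0$, since $I\vee\ord0=I$. Applying $(-)^+$ to it gives the $m$th row of our bisimplicial map, since $I\vee(\ord0\star\ord n)=I\star\ord n$. The rows are therefore initial by Lemma~\ref{lem:extra}, and the diagonal is initial by Lemma~\ref{lem:diagonal}.

The identity $(I\star J)^{\op}=J^{\op}\star I^{\op}$ gives a natural equivalence $\Tw(X^{\op})\simeq\Tw(X)$ that interchanges the two projections. Hence the second map for $u$ is the first map for $u^{\op}$.
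\end{proof}

\begin{remark}\label{rem:definitions}
Let us check that Definition~\ref{def:left} agrees with the definitions in~\cite{martini}. There, a map in $\BB_\Delta$ or $\BBB_\Delta$ is called a left fibration if it is internally right orthogonal to $\{0\}\to\Delta^1$. Powers of sheaves by simplicial sets are computed sectionwise, so this means that it is right orthogonal to all maps
\begin{equation*}
\{0\}\times\Delta^n\times A\to\Delta^1\times\Delta^n\times A\qquad(n\geq0,\ A\in\BB).
\end{equation*}
These maps are initial by Lemma~\ref{lem:diagonal}. Conversely, as Martini observes, they have $\{0\}\times A\to\Delta^{n+1}\times A$ as a retract: include $\ord{n+1}$ in $\ord1\times\ord n$ as the chain $(0,0)<(1,0)<\dots<(1,n)$, and retract by sending each $(0,j)$ to $(0,0)$. So the two notions of left fibration coincide.

For $X\in\BBB_\Delta$, the objects of $\LFib(X)$ are the small left fibrations of~\cite{martini}, namely the left fibrations in $\BBB_\Delta$ whose pullbacks to objects of $\BB_\Delta$ lie in $\BB_\Delta$. The only point to verify is that $P\in\LFib(X)$ is levelwise a sheaf. Let $A=\colim_iA_i$ in $\BB$, let $x\in X_n(A)\simeq\lim_iX_n(A_i)$, and put $Q=A\times_{X_n}P_n\in\BB$. On fibres over $x$, the map $P_n(A)\to\lim_iP_n(A_i)$ is the equivalence $\map_{/A}(A,Q)\simeq\lim_i\map_{/A}(A_i,Q)$, as required.
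\end{remark}

\subsection{The Grothendieck construction}\label{sec:Grothendieck}
\begin{theorem}\label{thm:Grothendieck}
There is an equivalence of $\infty$-categories
\begin{equation*}
\Un\colon\Fun_{\BB}(X,\Univ)\simeq\LFib(X),
\end{equation*}
natural in $X\in\XX_\Delta$. In particular, for $\iC\in\Cat(\BB)$ the presheaf $\ILFib_{\iC}=\LFib(\iC\times-)$ is a large $\BB$-category, and $[\iC,\Univ]\simeq\ILFib_{\iC}$ naturally in $\iC$.
\end{theorem}
We begin with the representable case.

\begin{lemma}\label{lem:simplex}
There is an equivalence $\Fun(\Delta^n,\BB_{/A})\simeq\LFib(\Delta^n\times A)$, natural in $(\ord n,A)\in\Delta\times\BB$.
\end{lemma}
\begin{proof}
Applying (P3) to $\Delta\times\BB$ and to $\BB$ gives natural equivalences
\begin{equation*}
(\XX_\Delta)_{/\Delta^n\times A}\simeq\PSh(\Delta_{/\ord n}\times\BB_{/A})\simeq\Fun((\Delta_{/\ord n})^{\op},\XX_{/A}).
\end{equation*}
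They send $P$ to the functor $F$ whose value at $\tau\colon\ord k\to\ord n$ is the part of $P_k$ over $\{\tau\}\times A$. Thus $P$ is a left fibration if and only if
\begin{equation}\label{eq:firstVertex}
F(\tau)\to F(\tau|_{\{0\}})\text{ is an equivalence for every }\tau.
\end{equation}
In that case it is small if and only if $F$ takes values in $\BB_{/A}$.

The functor $e\colon(\Delta_{/\ord n})^{\op}\to\Delta^n$ given by $e(\tau)=\tau(0)$ is natural in $\ord n$. It has a left adjoint $\lambda$, which sends $i$ to the inclusion $\{i,\dots,n\}\subset\ord n$, and $e\lambda=\id$. Hence precomposition with $e$ is fully faithful, and its image consists of the functors $F$ that invert all counits $\lambda e(\tau)\to\tau$. Every functor in this image satisfies~\eqref{eq:firstVertex}. Conversely, if~\eqref{eq:firstVertex} holds, then in
\begin{equation*}
F(\lambda e(\tau))\to F(\tau)\to F(\tau|_{\{0\}})
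\end{equation*}
the second map and the composite are equivalences, so the first map is one too. The natural embedding $e^*$ therefore identifies $\Fun(\Delta^n,\BB_{/A})$ with $\LFib(\Delta^n\times A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Grothendieck}]
By definition, a map to $X$ is a small left fibration if and only if its pullback along every $\Delta^n\times A\to X$ with $A\in\BB$ is one. Every map from a representable presheaf to a colimit factors through a term of the diagram. Together with (P4), this shows that $\LFib$ takes colimits in $\XX_\Delta$ to limits. So does $\Fun_{\BB}(-,\Univ)$. The two functors agree on $\Delta\times\BB$ by Lemma~\ref{lem:simplex}, and hence everywhere by (P1). For the last assertion, take $X=\iC\times A$ and use Proposition~\ref{prop:size}.
\end{proof}

\subsection{Yoneda's lemma}\label{sec:Yoneda}
For a locally small large $\BB$-category $\iC$, Example~\ref{ex:twisted} and Theorem~\ref{thm:Grothendieck} allow us to define $\map_{\iC}\colon\iC^{\op}\times\iC\to\Univ$ by $\Un(\map_{\iC})\simeq\Tw(\iC)$.

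From now on, let $\iC$ be a $\BB$-category. Put $\iD=[\iC^{\op},\Univ]$, which is locally small by Proposition~\ref{prop:size}. Let $\ev\colon\iC^{\op}\times\iD\to\Univ$ be the evaluation map and $h\colon\iC\to\iD$ the transpose of $\map_{\iC}$.

\begin{theorem}[Yoneda's lemma]\label{thm:Yoneda}
There is a commutative triangle in $\Cat(\BBB)$
\begin{equation*}
\begin{tikzcd}[column sep=large]
\iC^{\op}\times\iD\arrow[r,"h^{\op}\times\id"]\arrow[dr,"\ev"']&\iD^{\op}\times\iD\arrow[d,"\map_{\iD}"]\\
&\Univ.
\end{tikzcd}
\end{equation*}
\end{theorem}

The two paths around the triangle correspond to the left fibrations
\begin{equation*}
P=\iC^{\op}\times_{\iD^{\op}}\Tw(\iD)\qquad\text{and}\qquad E=\Un(\ev)
\end{equation*}
over $\iC^{\op}\times\iD$. We first describe their fibres and their transport maps. Theorem~\ref{thm:Grothendieck} gives an equivalence
\begin{equation}\label{eq:families}
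\Fun_{\BB}(K,\iD)\simeq\LFib(\iC^{\op}\times K),
\end{equation}
natural in $K\in\XX_\Delta$, that sends $\id_{\iD}$ to $E$. By naturality, it sends $F\colon K\to\iD$ to the pullback $E_F$ of $E$ along $\id\times F$. We write $\alpha_*\colon E_G\to E_F$ for the image of a morphism $\alpha\colon G\to F$.

Let $A\in\XX$ be arbitrary, and let $c\colon A\to\iC_0$ and $F\colon A\to\iD_0$ be maps. We regard $c$ as a map to $\iC$ or to $\iC^{\op}$ as needed, and $F$ as a map to $\iD$. By construction,
\begin{equation*}
P(c,F)=\map_{\iD(A)}(hc,F),\qquad E(c,F)=\map_{/\iC^{\op}\times A}(A,E_F),
\end{equation*}
where $A$ lies over $\iC^{\op}\times A$ by means of $(c,\id)$.

\begin{lemma}\label{lem:transport}
Let $\alpha\colon hc\to F$ be a morphism in $\iD(A)$.
\begin{enumerate}
\item In $P(c,F)$ we have $(\id_c,\alpha)_!(\id_{hc})\simeq\alpha$.
\item In $E(c,F)$ we have $(\id_c,\alpha)_!(s)\simeq\alpha_*\circ s$ for every $s\in E(c,hc)$.
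\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\alpha$ as a map $\Delta^1\times A\to\iD$. In each case we exhibit a lift of $(\id_c,\alpha)$ with the required endpoints.

(1) The poset $\Tw(\Delta^1)$ has an edge from $\id_0$ to $(0\to1)$, lying over $(\id_0,0\to1)$. Its image under $\Tw(\alpha)\colon\Tw(\Delta^1)\times A\to\Tw(\iD)$ is an edge from $\id_{hc}$ to $\alpha$ over $(h(\id_c),\alpha)$. This is the required edge of $P$.

(2) Compose $\alpha$ with $\min\colon\Delta^1\times\Delta^1\to\Delta^1$. The result is a morphism in $\Fun_{\BB}(\Delta^1\times A,\iD)$ from the constant edge at $hc$ to $\alpha$, which restricts to $\id_{hc}$ on $\{0\}\times A$ and to $\alpha$ on $\{1\}\times A$. By naturality of~\eqref{eq:families}, it corresponds to a map $H\colon\Delta^1\times E_{hc}\to E_\alpha$ over $\iC^{\op}\times\Delta^1\times A$ that restricts to the identity over $0$ and to $\alpha_*$ over $1$. The composite
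\begin{equation*}
\Delta^1\times A\xrightarrow{\id\times s}\Delta^1\times E_{hc}\xrightarrow{H}E_\alpha\to E
\end{equation*}
is an edge from $s$ to $\alpha_*\circ s$ over $(\id_c,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Yoneda}]
By Theorem~\ref{thm:Grothendieck}, we need an equivalence $P\simeq E$ over $\iC^{\op}\times\iD$. Since $\ev\circ(\id\times h)\simeq\map_{\iC}$, there is a map $f\colon\Tw(\iC)\to E$ that exhibits $\Tw(\iC)$ as the pullback $E_h$. The map $g\colon\Tw(\iC)\to P$ induced by $\Tw(h)$ is initial, by Proposition~\ref{prop:twisted} applied to $h$. Both $f$ and $g$ lie over $\id\times h$, so there is a unique filler
\begin{equation*}
\begin{tikzcd}
\Tw(\iC)\arrow[r,"f"]\arrow[d,"g"']&E\arrow[d]\\
P\arrow[r]\arrow[ur,dashed,"\theta"]&\iC^{\op}\times\iD.
\end{tikzcd}
\end{equation*}

We claim that $\theta$ is an equivalence. Let $(c,F)\colon A\to\iC_0\times\iD_0$ be any map in $\XX$. By Proposition~\ref{prop:twisted} applied to $c\colon A\to\iC$, the map
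\begin{equation*}
s\colon A=\Tw(A)\to\Tw(\iC)\times_{\iC}A\simeq E_{hc}
\end{equation*}
is initial. As a point of $E(c,hc)$ it is $f(\id_c)$, so $s\simeq\theta g(\id_c)\simeq\theta(\id_{hc})$. Since $\theta$ commutes with transport, Lemma~\ref{lem:transport} gives, for every $\alpha\in P(c,F)$,
\begin{equation*}
\theta(\alpha)\simeq\theta\bigl((\id_c,\alpha)_!(\id_{hc})\bigr)\simeq(\id_c,\alpha)_!(s)\simeq\alpha_*\circ s.
\end{equation*}
On connected components, $\theta\colon P(c,F)\to E(c,F)$ therefore agrees with the composite
\begin{equation*}
\map_{\iD(A)}(hc,F)\xrightarrow{\alpha\mapsto\alpha_*}\map_{/\iC^{\op}\times A}(E_{hc},E_F)\xrightarrow{s^*}\map_{/\iC^{\op}\times A}(A,E_F).
\end{equation*}
The first map is an equivalence by~\eqref{eq:families}, and the second is one because $s$ is initial.

Hence $\pi_0P(c,F)\to\pi_0E(c,F)$ is bijective. These are the sets of morphisms from $A$ to $P_0$ and to $E_0$ in the homotopy category of $\XX_{/\iC_0\times\iD_0}$, and $A$ was an arbitrary object of that category. So $\theta_0$ is an equivalence. As $\theta$ is a map of left fibrations, it is an equivalence too.
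\end{proof}

\begin{corollary}
The functor $h$ is fully faithful: the map $\iC_1\to(\iC_0\times\iC_0)\times_{\iD_0\times\iD_0}\iD_1$ is an equivalence.
\end{corollary}
\begin{proof}
Since $\theta g\simeq f$, the map $g$ exhibits $\Tw(\iC)$ as the pullback of $P$ along $\id\times h$. Hence $\Tw(h)$ exhibits it as the pullback of $\Tw(\iD)$ along $h^{\op}\times h$. Now pass to degree $0$.
\end{proof}

\begin{remark}
The functors $\map$ and $h$ were defined using $\Un$, but Theorem~\ref{thm:Yoneda} does not depend on this choice. Let $\Un'$ be any other such equivalence that is natural in large $\BB$-categories, for instance the one of~\cite{martini} (see Remark~\ref{rem:definitions}). Then $(\Un')^{-1}\Un$ induces an automorphism of the presheaf represented by $\Univ$ on $\Cat(\BBB)$, and so an automorphism $\varphi$ of $\Univ$. The functors defined using $\Un'$ are $\map'=\varphi\circ\map$ and $h'=\varphi_*h$, where $\varphi_*$ is the induced automorphism of $\iD$. Therefore
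\begin{equation*}
\map'_{\iD}(h'(-),-)\simeq\varphi\circ\map_{\iD}(h(-),\varphi_*^{-1}(-))\simeq\varphi\circ\ev(-,\varphi_*^{-1}(-))\simeq\ev.
\end{equation*}
\end{remark}

\begin{remark}\label{rem:finiteLimits}
In the proofs of the two theorems, the assumption that $\BB$ is an $\infty$-topos served only to show that $\Univ$ is a sheaf and to prove Proposition~\ref{prop:size}. Completeness of $\iC$ was never used. So let $\BB$ be any large $\infty$-category with finite limits, and let $\Univ$ be the presheaf $\BB_{/-}$. The same proofs give the equivalence $\Un$, and the equivalence of left fibrations $\theta\colon P\simeq E$ for every Segal object $\iC$ in $\BB$.
\end{remark}

\end{document}
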